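\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Why do satisfied requests give many $3$-colorings?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák and Sereni proved that Thomassen's conjecture on the number of
$3$-colorings of triangle-free planar graphs is equivalent to a statement about
satisfying a constant fraction of coloring requests. We give a short direct
proof: collapse all $4$-faces, color the resulting graph, and undo the
identifications made in one color class. Both statements are now known to be
false, but the argument uses no counterexample and applies equally to
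sub-exponential bounds. In particular, it shows that triangle-free planar graphs
on $n$ vertices have at least $2^{\sqrt{n/102}}$ colorings with three colors.
\end{abstract}

\section{Introduction}\label{sec:intro}
Three colors suffice to color any planar graph without triangles, as shown by
Grötzsch~\cite{Gro}. Thomassen~\cite{Tho07} studied in how many ways this can be
done. He obtained an exponential lower bound for graphs of girth at least five,
and proposed that $4$-cycles should make no difference.

\begin{conjecture}\label{conj}
The number of $3$-colorings of a triangle-free planar graph is at least
exponential in its number of vertices.
\end{conjecture}

For graphs on $n$ vertices, Thomassen proved the lower bound
$2^{n^{1/12}/20\,000}$, which Asadi, Dvořák, Postle and Thomas~\cite{ADPT}
raised to $2^{\sqrt{n/212}}$. He later disproved the conjecture~\cite{Tho23}.
Dvořák and Postle~\cite{DP} then found examples with at most $64^{n^\gamma}$
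colorings, where $\gamma=\log_{9/2}3<0.731$, and conjectured that the
exponent~$\gamma$ cannot be lowered.

While Conjecture~\ref{conj} was still open, Dvořák and Sereni~\cite{DS} turned
it into a question about a single coloring. Let $R$ be an independent set of
vertices of degree two in a graph~$G$, partitioned into sets $R_=$
and~$R_{\neq}$, and let $w$ give each vertex of~$R$ a positive rational weight.
Then $(G,R_=,R_{\neq},w)$ is a \emph{request graph}, and the elements of~$R$ are
its \emph{requests}. A proper $3$-coloring of~$G$ \emph{satisfies} a request
in~$R_=$ when it uses one color on the two neighbors of the request, and a
request in~$R_{\neq}$ when it uses two. It satisfies an
\emph{$\alpha$-fraction} of the requests when the satisfied ones carry at least
$\alpha$ times the total weight. Our purpose is to give a simple proof of their
main result.

\begin{theorem}[Dvořák and Sereni~\cite{DS}]\label{thm-main}
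Each of the following statements implies the other.
\begin{itemize}
\item[\textup{(RGEN)}] For some $\alpha>0$, in every triangle-free planar
request graph an $\alpha$-fraction of the requests can be satisfied by a
$3$-coloring.
\item[\textup{(EXP)}] For some $\beta>0$, the number of $3$-colorings of every
triangle-free planar graph~$G$ is at least $2^{\beta\abs{V(G)}}$.
\end{itemize}
\end{theorem}

The difficulty lies in deriving (EXP) from (RGEN). In~\cite{DS}, a minimal
counterexample is decomposed along its separating $5$-cycles, the pieces are
classified by means of a precoloring extension theorem, and the requests are
placed after a case analysis of chains of eleven pieces. Today one can also
obtain Theorem~\ref{thm-main}, more quickly, by refuting both statements: the
analysis of the recursive graphs of Dvořák and Postle~\cite{DP} shows that
inequality requests on their leaf pairs violate (RGEN). That route rests on the
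disproof of Conjecture~\ref{conj}, and it does not turn a bound for requests
into a bound for colorings.

The proof below needs no decomposition, precoloring extension or case analysis,
and no recursive family of examples. Beyond elementary facts on plane graphs, it
uses only Grötzsch's theorem, which is itself contained in each of (RGEN)
and~(EXP). It gives $\beta=\alpha/57$, in place of $\alpha/388$ in~\cite{DS}.
Since it does not depend on the two statements being false, it also applies to
bounds that are true or still open. It yields a reformulation of the conjecture
of Dvořák and Postle in terms of requests, as well as the following sharpening
of the bound of Asadi \emph{et al.}

\begin{corollary}\label{cor-sqrt}
A triangle-free planar graph on $n$ vertices has at least $2^{\sqrt{n/102}}$
distinct $3$-colorings.
\end{corollary}

Section~\ref{sec:ground} recalls two known counting arguments, with their
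proofs, and Section~\ref{sec:main} proves Theorem~\ref{thm-main}.
Section~\ref{sec:sub}, which is not needed for that theorem, treats
sub-exponential bounds.

\section{Ground work on counting colorings}\label{sec:ground}
For a $3$-colorable graph~$G$, let $\lambda(G)$ be the binary logarithm of its
number of $3$-colorings. This quantity is additive over components. A vertex is
\emph{free} in a $3$-coloring if at most one color appears on its neighbors, so
that it can be recolored.

The first lemma is the argument of Dvořák and Sereni~\cite{DS} for the easy
implication, with their reductions carried out in one step.

\begin{lemma}\label{lem-clone}
Consider a triangle-free planar request graph $(G,R_=,R_{\neq},w)$ with $p$
vertices and total weight~$W$, and let $s$ be the largest weight that a
$3$-coloring satisfies. For every real $N>0$, there is a triangle-free planar
graph~$G_N$ with at least $NW$ vertices such that $\lambda(G_N)\le Ns+3p$.
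\end{lemma}
\begin{proof}
Subdivide one edge at each vertex of~$R_{\neq}$. Then replace each request~$r$
by $\lceil Nw(r)\rceil$ copies, all with the same two neighbors as~$r$. The
resulting graph~$G_N$ is planar and triangle-free, and at most $p$ of its
vertices are not copies.

Fix one of the at most $3^p$ colorings of these vertices. Its restriction
to~$G-R$ extends greedily to~$G$. A copy of~$r$ has one available color, unless
its neighbors are colored alike, in which case it has two and $r$ is satisfied
in~$G$. There are thus at most $2^{Ns+p}$ ways to color the copies, and
$3^p2^{Ns+p}\le2^{Ns+3p}$.
\end{proof}

The second is the count of Kempe chains used by Thomassen~\cite{Tho07} for
graphs of girth five; variants appear in~\cite{ADPT,DS}.

\begin{lemma}\label{lem-kempe}
If a $3$-colorable graph~$H$ has $m$ vertices and at most $5m/3$ edges, then
$\lambda(H)\ge m/9$.
\end{lemma}
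\begin{proof}
Fix a $3$-coloring and consider the three subgraphs induced by two of the color
classes. Each vertex lies in two of them and each edge in one, so together they
have at least $2m-\abs{E(H)}\ge m/3$ components. One of them has at least $m/9$
components, and its two colors can be exchanged on any set of these.
\end{proof}

\section{Requests are equivalent to many $3$-colorings}\label{sec:main}
A graph with a large independent set of vertices of degree two is easy to deal
with: declare these vertices to be equality requests, and each satisfied request
doubles the number of colorings. Identifying vertices cannot increase the number
of colorings, so we try to reach such a graph by identifications. We first
collapse $4$-faces until none is left. If the original graph has few colorings,
then by Lemma~\ref{lem-kempe} the collapsed graph is small. We then restore one
color class. This leaves a large independent set attached to a small set of
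vertices, and planarity forces most of its members to have degree at most two.

For a set~$D$ of new edges between vertices of~$G$, we write $G/D$ for the graph
obtained from $G+D$ by contracting~$D$ and keeping one edge from each class of
parallel edges. The first paragraph of the next proof is the usual reduction of
a $4$-face in proofs of Grötzsch's theorem (see, e.g.,~\cite{DKT}), a case of
the folding lemma of Klostermeyer and Zhang~\cite{KZ}. What matters here is that
all the reductions can be drawn in~$G$ at once.

\begin{lemma}\label{lem-fold}
For every connected triangle-free plane graph~$G$, there is a set~$D$ of new
edges such that $G+D$ is planar, the graph $H=G/D$ has no loops or triangles,
and $\abs{E(H)}\le5\abs{V(H)}/3$.
\end{lemma}
\begin{proof}
Suppose that a $4$-cycle $v_1v_2v_3v_4$ bounds a face of a plane multigraph with
no loops or triangles. Identifying two opposite vertices of this cycle creates
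no loop, and it creates a triangle only if they are joined by a path of length
three. As there are no triangles, such a path has no inner vertex on the cycle.
If both opposite pairs had such a path, then by planarity the two paths would
share an inner vertex. This vertex would be adjacent to one of $v_1,v_3$ and to
one of $v_2,v_4$, giving a triangle. Hence we can draw a diagonal in the face and
contract it without creating loops or triangles.

Starting from~$G$, repeat this operation, \emph{keeping parallel edges}, until
no face is bounded by a $4$-cycle. Each step replaces one face by two faces of
length two, and every other face keeps its boundary edges. The diagonals used
therefore lie in distinct faces of~$G$, and so they form a set~$D$ for which
$G+D$ is planar.

Now delete surplus parallel edges one at a time to obtain~$H$. No deletion
creates a face bounded by a $4$-cycle: the deleted edge would be parallel to a
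side of that cycle, so such a face would have existed already. Thus either $H$
is a tree or all its faces have length at least five, and Euler's formula gives
$\abs{E(H)}\le5\abs{V(H)}/3$.
\end{proof}

Because $G+D$ is planar, we may contract any part of~$D$ instead of all of it.
This is the main step.

\begin{lemma}\label{lem-unfold}
Let $G$ be a connected triangle-free planar graph on $n$ vertices, and set
$L=\lambda(G)$. There are a triangle-free planar graph~$G'$ with
$\lambda(G')\le L$ and an independent set~$I$ in~$G'$ of size at least $n/3$,
such that at most $9L$ vertices of~$G'$ lie outside~$I$ and at most $18L$
vertices of~$I$ have degree greater than two.
\end{lemma}
\begin{proof}
Take $D$ and $H$ from Lemma~\ref{lem-fold}. A $3$-coloring of~$H$ lifts to a
$3$-coloring of~$G$ in which the two ends of each edge of~$D$ have the same
color. Let $I$ be a largest color class in~$G$, let $F$ consist of the edges
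of~$D$ with both ends outside~$I$, and set $G'=G/F$. The set~$I$ is untouched by
the contractions, and it remains independent.

The graph~$G'$ is a minor of $G+D$, hence planar. The identifications define
homomorphisms $G\to G'\to H$ that are surjective on vertices. Consequently $G'$
has no loops or triangles, and $\lambda(H)\le\lambda(G')\le L$. The vertices
of~$G'$ outside~$I$ map to distinct vertices of~$H$, and
$\abs{V(H)}\le9\lambda(H)\le9L$ by Lemma~\ref{lem-kempe}.

Finally, suppose that $k$ vertices of~$I$ have degree at least three in~$G'$.
The edges at these vertices form a simple bipartite planar graph on at most
$k+9L$ vertices. Hence $3k\le2(k+9L)$, that is, $k\le18L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (EXP). In the notation of Lemma~\ref{lem-clone}, we have
$\beta NW\le Ns+3p$ for every $N>0$. Letting $N$ tend to infinity gives
$s\ge\beta W$, so (RGEN) holds with $\alpha=\beta$.

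Assume (RGEN), where necessarily $\alpha\le1$. By the additivity of~$\lambda$,
it is enough to prove (EXP) for a connected graph~$G$. Apply
Lemma~\ref{lem-unfold}, and let $J$ be the set of vertices of~$I$ of degree at
most two in~$G'$. Then
\begin{equation}\label{eq-n}
n\le3\abs{I}\le3\abs{J}+54L.
\end{equation}
Make each vertex of~$J$ of degree two an equality request of weight one. A
satisfied request is free, and so is every vertex of degree less than two. By
(RGEN), at least $\alpha\abs{J}$ vertices of~$J$ are therefore free in some
$3$-coloring of~$G'$. They can be recolored independently, so
$\alpha\abs{J}\le\lambda(G')\le L$. Now~\eqref{eq-n} gives $n\le57L/\alpha$,
which is (EXP) with $\beta=\alpha/57$.
\end{proof}

\section{Requests and sub-exponential bounds}\label{sec:sub}
We keep the notation $G$, $n$, $L$, $G'$, $I$ and~$J$ of the last proof, noting
that $L\ge1$ and that~\eqref{eq-n} holds without any assumption on requests.
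Group the vertices of~$J$ of degree two into \emph{bundles}, two vertices being
in the same bundle when they have the same neighbors in~$G'$. Viewed as edges,
the bundles form a simple planar graph on $V(G')\setminus I$. Hence there are at
most $27L$ bundles.

This observation extends Theorem~\ref{thm-main}, which is the case $\theta=0$ of
the next statement. For $\theta=\log_3(3/2)$, its second assertion is the
conjecture of Dvořák and Postle~\cite{DP}.

\begin{theorem}\label{thm-theta}
For every real $\theta\ge0$, each of the following statements implies the other.
\begin{itemize}
\item[\textup{(R$_\theta$)}] For some $\alpha>0$, in every triangle-free planar
request graph on $p\ge1$ vertices an $\alpha p^{-\theta}$-fraction of the
requests can be satisfied by a $3$-coloring.
\item[\textup{(E$_\theta$)}] For some $\beta>0$, every triangle-free planar
graph~$G$ satisfies $\lambda(G)\ge\beta\abs{V(G)}^{1/(1+\theta)}$.
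\end{itemize}
\end{theorem}
\begin{proof}
Assume (E$_\theta$). Given a request graph of total weight $W>0$, apply
Lemma~\ref{lem-clone} with $N$ chosen so that $NW=(4p/\beta)^{1+\theta}$. Then
$4p\le\lambda(G_N)\le Ns+3p$, and hence
$s/W\ge p/(NW)=(\beta/4)^{1+\theta}p^{-\theta}$.

Assume (R$_\theta$), with $\alpha\le1$. As $x\mapsto x^{1/(1+\theta)}$ is
subadditive, we may suppose that $G$ is connected. We claim that
$L\ge\alpha(54L)^{-\theta}\abs{J}$. If there is no bundle, then all of~$J$ is
free in every coloring, and the claim holds. Otherwise, delete from~$G'$ all
vertices of~$J$ except one from each bundle, and make that one an equality
request whose weight is the size of its bundle. This request graph has at most
$9L+18L+27L=54L$ vertices. The coloring provided by (R$_\theta$) extends
greedily to~$G'$, and at least $\alpha(54L)^{-\theta}\abs{J}$ vertices of~$J$
are free in the extension. This proves the claim, and~\eqref{eq-n} gives
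$n\le(3\cdot54^\theta/\alpha+54)L^{1+\theta}$.
\end{proof}

For an unconditional bound it suffices to satisfy a single request, which the
following result allows.

\begin{theorem}[Thomassen~\cite{Tho94}]\label{thm-ext}
If a cycle of length at most five bounds a face of a triangle-free plane graph,
then each $3$-coloring of the cycle extends to the whole graph.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor-sqrt}]
We may suppose that $G$ is connected and $n\ge2$, so that $L\ge\log_26>54/21$.
If there is no bundle, then $\abs{J}\le L$. Otherwise, let $r$ belong to a
largest bundle and have neighbors $x$ and~$y$. Draw a new path $xr'y$ alongside
$xry$, so that the two paths bound a face. By Theorem~\ref{thm-ext}, some
$3$-coloring of~$G'$ gives $x$ and~$y$ the same color. In this coloring the whole
bundle of~$r$ is free, as are the vertices of~$J$ that lie in no bundle. Hence
$\abs{J}/(27L)\le L$. In both cases, \eqref{eq-n} yields
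$n\le81L^2+54L\le102L^2$.
\end{proof}

\end{document}
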